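\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\indep}{\perp\!\!\!\perp}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tD}{\tilde{D}}
\DeclareMathOperator{\negw}{neg}
\DeclareMathOperator{\imb}{imb}
\DeclareMathOperator{\logit}{logit}

\begin{document}
\title{When an Instrumental Variable Identifies a Weighted Average of Treatment Effects: The Shared Monotonicity Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}: Small, Tan, Lorch and Brookhart showed that under stochastic monotonicity, a binary instrumental variable (IV) identifies a nonnegatively weighted average of the effects of a binary treatment. We determine all assumptions on compliance under which a conclusion of this kind holds. The assumption may be arbitrary, and the estimand may be any functional of the observed distribution. With discrete IV, treatment and covariates, a weighted average effect is identified if and only if every two compliance laws allowed by the assumption have a monotone contrast in common. We call this condition shared monotonicity. To identify $k$ effects with the same weights, a corresponding condition on every $k+1$ laws is necessary and sufficient. The results extend to general IVs and covariates and to continuous doses if limits of weighted averages are admitted. Shared monotonicity can hold even though every fixed Wald-type ratio is subject to sign reversal. When it fails, a treatment that helps every subject can produce the same data as one that harms every subject. We also find the exact minimax error, over all estimands, that a failure of the condition causes. As an application, if the IV is assignment to one of $n$ physicians and an unknown $q$ of them may violate monotonicity, then $k$ effects are identified exactly when $n\geq (k+1)q+2$.

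\section{Introduction}

An instrumental variable (IV) makes it possible to learn about a treatment in spite of unmeasured confounding. When treatment effects vary between subjects, an IV analysis also needs an assumption about how subjects respond to the IV. \citet{ia1994} and \citet{air1996} assumed that nobody is a defier, and showed that the Wald ratio then equals the average effect among compliers. \citet{small2014} assumed only stochastic monotonicity: within each stratum of the confounders, encouragement does not lower the probability of treatment. Their main result is that the Wald ratio is still an average of stratum effects with nonnegative weights, the strength-of-IV weighted average treatment effect (SIVWATE); see also \citet{small2017}. In particular, it cannot be negative when the treatment helps everyone.

That result concerns one assumption and one estimand. It does not say whether another estimand could succeed where the Wald ratio fails. Consider Table \ref{tab}, in which patients are assigned with equal probability to four physicians. Physicians 1--3 satisfy monotonicity. Physician 4 treats the most patients but avoids the type that the other three all treat. Every patient benefits from treatment. Yet two stage least squares gives $-1.3$, and three of the six Wald ratios that compare two physicians are negative. Suppose the analyst knows that at most one physician is out of line, but not which one. She can leave out each physician in turn, take the smallest Wald ratio among the other three, and report the largest of these four numbers. The result here is $1$. We shall see that this rule always returns a weighted average of treatment effects, and that no fixed Wald-type ratio does.

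\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|c|c|cccc|}
\hline
 & & & \multicolumn{4}{c|}{Treated by physician}\\
Type & Share & Effect & 1 & 2 & 3 & 4\\ \hline
A & 0.2 & 10 & yes & yes & yes & no\\
B & 0.2 & 1 & no & yes & yes & yes\\
C & 0.2 & 2 & no & no & yes & yes\\
D & 0.4 & 1 & no & no & no & yes\\ \hline
\multicolumn{3}{|l|}{Proportion treated} & 0.2 & 0.4 & 0.6 & 0.8\\
\multicolumn{3}{|l|}{Mean outcome} & 2.0 & 2.2 & 2.6 & 1.0\\ \hline
\end{tabular}
\end{center}
\caption{A hypothetical population in which the outcome without treatment is zero.}
\label{tab}
\end{table}

In this paper, we find the exact condition under which such a rule exists. We regard an assumption about compliance as a set of joint laws of the IV, treatment and confounders. Stochastic monotonicity supplies one comparison of the data that has nonnegative weights under all of these laws. Our main result is that it is enough for \emph{every two} of the laws to share such a comparison, and that nothing less is enough. If $k$ effects are to refer to the same weighted population, two laws are replaced by $k+1$. When the condition fails, a measure of its failure gives the smallest worst-case error that any estimand can have.

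Earlier work falls into three groups. The first gives conditions under which a particular linear estimand has nonnegative weights. It covers ordered and continuous treatments \citep{ai1995,agi2000}, stochastic compliance \citep{dinardo2011,small2014,depaula2026}, several IVs or judges \citep{mtw2021,fll2023,yu2026}, covariates \citep{sloczynski2020,blandhol2022} and several treatments \citep{bhuller2024}. The second characterizes identification of a parameter that is specified in advance. \citet{nps2023} do so for expectations of latent variables under convex restrictions, and \citet{goff2024} for the average effect in a given set of response types under restrictions on which types occur. We use the same kind of linear map from contrasts to weights as these authors. The third group uses medians. They were introduced to guard against invalid IVs when effects are constant \citep{han2008,bowden2016}. A recent preprint \citep{selection2026} shows that with heterogeneous effects, if a strict majority of IVs are valid and monotone, then the medians of their Wald ratios are exactly the values guaranteed to be positively weighted averages. Separately, \citet{msv2019} and \citet{zhu2021} study when the sign of an average effect can be learned with a binary IV.

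Our contribution is a necessary and sufficient condition that fixes neither the estimand, nor the weights, nor the form of the assumption. Linear estimands and majority rules correspond to two ways of satisfying it. To our knowledge this characterization, its extension to $k$ effects and the exact minimax error are new.

Section 2 reviews stochastic monotonicity. Section 3 gives the general framework and the identification results. Section 4 treats sensitivity to violations of the condition. Section 5 contains two applications and Section 6 a discussion. Proofs are in the appendix.

\section{Review of Identification Under Stochastic Monotonicity}

Let $Z$ be the IV, $D$ the treatment, $Y(d)$ the potential outcomes, $Y=Y(D)$ the observed outcome, $X$ the measured covariates and $U$ the unmeasured confounders. \citet{small2014} take $Z$ and $D$ to be binary and assume
\begin{equation}
(Y(0),Y(1))\indep D\mid Z,X,U,\qquad (Y(0),Y(1),U)\indep Z\mid X. \label{scc}
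\end{equation}
Stochastic monotonicity says that
\[
w(X,U)=P(D=1|Z=1,X,U)-P(D=1|Z=0,X,U)\geq 0.
\]
Suppose also that $E[w(X,U)]>0$ and $0<P(Z=1|X)<1$. Let $\mathcal Q$ be the population reweighted in proportion to $w$, and let
\[
\kappa^*=\frac{Z}{P(Z=1|X)}-\frac{1-Z}{P(Z=0|X)}.
\]
Their Propositions 1 and 2 give, for integrable $g$,
\begin{equation}
E_{\mathcal Q}[g(Y(1))-g(Y(0))]=\frac{E[\kappa^* g(Y)]}{E[\kappa^* D]}, \label{old}
\end{equation}
along with formulas for each of the two means. The SIVWATE is the case $g(y)=y$. Their Proposition 4 shows that without stochastic monotonicity the bias is governed by $\lambda=E[w^-]/E[w]$, where $w^-=\max(-w,0)$.

\section{General Compliance Models and Identification Results}

\subsection{Framework}

We now let $X$, $Z$ and $U$ take values in arbitrary standard Borel spaces. Write $O=(X,Z,D)$, and call $S=(X,U)$ the subject's \emph{type}. The law $\pi$ of $O$ is observed, so we hold it fixed. We call the design \emph{finite} if $O$ takes finitely many values. The variable $U$ is never required to be discrete.

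\medskip\noindent{\it Compliance models.} A \emph{compliance law} $\mu$ is a joint law of $(O,U)$ with margin $\pi$ and with $U\indep Z\mid X$. A \emph{compliance model} $\M$ is any nonempty set of compliance laws. A \emph{population} in the model consists of a law $\mu\in\M$ and potential outcomes $Y(d)=y(d,S,\xi)$, where $y$ is measurable and $\xi$ is independent of $(O,U)$. For a binary treatment this is a restatement of (\ref{scc}). The outcome may be a vector. We write $P$ for the observed law of $(O,Y)$.

\medskip\noindent{\it Treatments and effects.} We expand functions of $d$ in a family $\{\phi_i:i\in I\}$ with $\phi_0\equiv1$, using a finite measure $\rho$ on $I$. The index set is split into a nonempty set $J$ of effects of interest and a set $L$ of nuisance terms, with $0\in L$. There are two cases.
\begin{itemize}
\item {\it Finitely many treatment levels.} The $\phi_i$ are any basis of the functions of $d$, and $\rho$ is counting measure. For a binary treatment, $\phi_1(d)=d$, $J=\{1\}$ and $L=\{0\}$. For an ordered treatment one can take $\phi_i(d)=1\{d\geq i\}$ and $L=\{0\}$. To compare levels 1 and 0 of an unordered treatment, take $\phi_i(d)=1\{d=i\}$ for $i\geq1$ and $J=\{1\}$.
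\item {\it A dose $d\in[0,1]$.} Here $L=\{0\}$, $J=(0,1)$, $\phi_i(d)=1\{d>i\}$ for $i\in J$, and $\rho$ is Lebesgue measure plus a unit mass at $0$.
\end{itemize}
For functions $b=b_i(s)$ and $w=w_i(s)$, put
\[
\Phi b(d,s)=\int\phi_i(d)b_i(s)\,\rho(di),\qquad
\langle w,b\rangle_\mu=E_\mu\int w_i(S)b_i(S)\,\rho(di).
\]
Statements about such functions are understood almost everywhere. Let $1_J$ and $1_L$ be the indicators of $i\in J$ and $i\in L$. Let $\tD=\int_J\phi_i(D)\rho(di)$, which equals $D$ for binary, ordered and continuous treatments. We assume that $\tD$ is not almost surely zero.

A \emph{feature} is a real function $g(y,d,x)$. Its \emph{coefficients} $b$ in a population are defined by
\[
E[g(Y(d),d,X)\mid S]=\Phi b(d,S)\quad\mbox{for all }d.
\]
We consider populations in which $g(Y,D,X)$ is integrable and the coefficients exist and are bounded, with no common bound required. This is automatic for bounded $g$ and finitely many treatment levels. The $b_i(S)$ with $i\in J$ are the \emph{type effects}. For a binary treatment, the feature $g(y)$ has type effect $E[g(Y(1))-g(Y(0))|S]$, and the feature $d\,g(y)$ has type effect $E[g(Y(1))|S]$. For a dose, the type effects are the slopes of the mean response curve. A subject's \emph{individual effects} are the coefficients in $J$ of that subject's own function $d\mapsto Y(d)$.

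For $k$ features, stack the coefficients into an $\R^k$-valued $b$. The set of weighted average effects is
\[
H=\{\langle\omega,b\rangle_\mu:\ \omega\geq0\mbox{ on }J,\ \omega=0\mbox{ on }L,\ \langle\omega,1\rangle_\mu=1\}\subset\R^k .
\]
The same weights apply to all $k$ features. An \emph{estimand} is any map $T$ from observed laws to $\R^k$. It \emph{identifies a weighted average effect} if $T(P)\in H$ for every population in the model. It does so \emph{in the limit} if $T(P)$ always lies in the closure $\overline H$. For $k=1$, $\overline H=[\underline\tau,\overline\tau]$, where $\underline\tau$ and $\overline\tau$ are the essential infimum and supremum of the type effects. Identification in the limit therefore still rules out sign reversal.

\subsection{Shared monotonicity}

A \emph{contrast} is a function $\kappa\in L^1(\pi)$. It is \emph{normalized} if $E[\kappa\tD]=1$. Define
\[
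(W_\mu\kappa)_i(S)=E_\mu[\kappa(O)\phi_i(D)\mid S],\qquad M_\mu b=E_\mu[\Phi b(D,S)\mid O].
\]
Conditioning $E_\mu[\kappa\,\Phi b(D,S)]$ on $O$ or on $S$ gives, for bounded $b$,
\begin{equation}
E[\kappa\,M_\mu b]=\langle W_\mu\kappa,b\rangle_\mu,\qquad\mbox{and in particular}\qquad E[\kappa\tD]=\langle W_\mu\kappa,1_J\rangle_\mu, \label{id}
\end{equation}
since $M_\mu1_J=\tD$. If $g$ has coefficients $b$, its regression $m=E[g(Y,D,X)|O]$ equals $M_\mu b$. So the observable quantity $\theta_\kappa=E[\kappa m]$ puts weights $W_\mu\kappa$ on the coefficients. For normalized $\kappa$ we call $\theta_\kappa$ a \emph{Wald-type ratio}. Two stage least squares is an example.

We say that $\kappa$ is \emph{monotone} for $\mu$ if $W_\mu\kappa\geq0$ on $J$ and $W_\mu\kappa=0$ on $L$. It is \emph{null} for $\mu$ if $W_\mu\kappa=0$. A law has \emph{full rank} if its only null contrast is zero. Let $A_\mu$ be the convex set of normalized contrasts that are monotone for $\mu$. By (\ref{id}), $\theta_\kappa\in H$ whenever $\kappa\in A_\mu$. In Section 2, $(W_\mu\kappa^*)_0=0$ and $(W_\mu\kappa^*)_1=w$. Stochastic monotonicity thus puts $\kappa^*/E[\kappa^*D]$ in every $A_\mu$, which gives (\ref{old}).

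\begin{enumerate}
\item[SM($k$)] {\it Shared monotonicity of order $k$.} For any $\mu_0,\ldots,\mu_k\in\M$, not necessarily distinct, there is a normalized contrast $\kappa$ that for each $h=0,\ldots,k$ can be written as
\begin{equation}
\kappa=\kappa_{h0}+\cdots+\kappa_{hk}, \label{dec}
\end{equation}
where $\kappa_{hh}$ is monotone for $\mu_h$ and $\kappa_{hl}$ is null for $\mu_l$ when $l\neq h$.
\end{enumerate}
The null terms appear because they contribute nothing to $\theta_\kappa$ when the data are compatible with all $k+1$ laws. For laws of full rank they vanish, and SM($k$) says that any $k+1$ of the sets $A_\mu$ intersect. For $k=1$ no rank condition is needed:
\begin{equation}
\mbox{SM(1) holds if and only if } A_\mu\cap A_{\mu'}\neq\emptyset\mbox{ for all }\mu,\mu'\in\M. \label{sm1}
\end{equation}
Indeed, given (\ref{dec}), the contrast $\kappa-\kappa_{01}-\kappa_{10}=\kappa_{00}-\kappa_{10}=\kappa_{11}-\kappa_{01}$ is monotone for both laws, and it is normalized by (\ref{id}). The converse is immediate.

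For designs that are not finite we need a limiting form. With $w=W_\mu\kappa$, define the negative weight, imbalance and total weight of $\kappa$ by
\[
\negw_\mu(\kappa)=\langle w^-,1_J\rangle_\mu,\qquad \imb_\mu(\kappa)=\langle|w|,1_L\rangle_\mu,\qquad \|\kappa\|_\mu=\langle|w|,1\rangle_\mu .
\]
We say that SM($k$) holds \emph{in the limit} if, for any $\mu_0,\ldots,\mu_k\in\M$, a normalized $\kappa$ and decompositions (\ref{dec}) can be chosen to make
\begin{equation}
\sum_{h=0}^k\Big\{\negw_{\mu_h}(\kappa_{hh})+\imb_{\mu_h}(\kappa_{hh})+\sum_{l\neq h}\|\kappa_{hl}\|_{\mu_l}\Big\} \label{defect}
\end{equation}
arbitrarily small. SM($k$) itself says that (\ref{defect}) can be made zero.

\subsection{Identification results}

The following is our main result.

\begin{proposition}\label{main}
Let $\M$ be any compliance model and let $k\geq1$.
\begin{enumerate}
\item[(a)] If SM($k$) holds in the limit, then for any $k$ features some estimand identifies a weighted average effect in the limit.
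\item[(b)] If SM($k$) does not hold in the limit, then the model contains populations $0,\ldots,k$, with outcomes $(Y_1,\ldots,Y_k)$, that have the same observed law and the following property. In population $h\geq1$ all individual effects on $Y_h$ are at least $1$, and in population $0$ all individual effects on $Y_1+\cdots+Y_k$ are at most $-1$.

Furthermore, let the outcome be real and let $g_1(y),\ldots,g_k(y)$ be any features such that $1,g_1,\ldots,g_k$ are linearly independent. Then no estimand identifies a weighted average effect for these features, even in the limit.
\item[(c)] In a finite design, SM($k$) holds in the limit if and only if it holds. When it does, for any $k$ features there is an estimand $T$ such that, in every population, $T(P)=\theta_\kappa$ for some $\kappa\in A_\mu$. Thus $T$ identifies a weighted average effect, with weights $W_\mu\kappa$.
\end{enumerate}
\end{proposition}

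For $k=1$ and a finite design, this leaves two possibilities. Either some estimand always equals a SIVWATE, in the sense that its weights are the strength of a monotone contrast within each type, or a treatment that helps every subject can be indistinguishable from one that harms every subject. The second statement is about individual effects, so it would not help to let the weights depend on the potential outcomes. The last sentence of (b) includes binary outcomes, as its proof uses only $k+1$ outcome values.

As a first consequence, take $Z$ and $D$ binary with no covariates and $E[w(U)]>0$. Suppose that $1$, $P(D=1|Z=0,U)$ and $P(D=1|Z=1,U)$ are linearly independent under $\mu$. We have
\begin{equation}
(W_\mu\kappa)_0=\sum_zP(Z=z)\big[\kappa(z,0)+\{\kappa(z,1)-\kappa(z,0)\}P(D=1|Z=z,U)\big], \label{bal}
\end{equation}
which vanishes only if $\kappa$ is a mean zero function of $Z$, that is, a multiple of $\kappa^*$. Hence $A_\mu$ is empty if $\mu$ violates stochastic monotonicity. Among such laws, the assumption of \citet{small2014} cannot be weakened, whatever estimand is used. Section 5 shows that it can be weakened once there are covariates or more levels of the IV.

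For one outcome, the estimand in (c) can be written down.

\begin{proposition}\label{formula}
Suppose the design is finite, SM(1) holds and $g=y$. Let
\[
\underline T=\sup_{\mu\in\M}\ \inf_{\kappa\in A_\mu}\theta_\kappa,\qquad
\overline T=\inf_{\mu\in\M}\ \sup_{\kappa\in A_\mu}\theta_\kappa .
\]
In every population, $\underline T\leq\overline T$, and each $t\in[\underline T,\overline T]$ equals $\theta_\kappa$ for a normalized $\kappa$ that is monotone for the true law. For each $t$ outside this interval, the model contains a population with the same regression $E(Y|O)$ in which $t\notin[\underline\tau,\overline\tau]$.
\end{proposition}

The next result says when a single Wald-type ratio is all that is available. The \emph{mixture} of $\mu$ and $\mu'$ chooses one of the two laws by a coin toss and adds the result of the toss to $U$. Any assumption that only restricts the treatment probabilities each type may have is closed under mixtures. So is an upper bound on the share of defiers.

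\begin{corollary}\label{cor}
Suppose the design is finite and there are finitely many treatment levels.
\begin{enumerate}
\item[(a)] Weighted average effects for all bounded features of a real outcome can be identified with one set of weights, as in (\ref{old}), if and only if SM($k$) holds for every $k$. If all laws in $\M$ have full rank, this is equivalent to $\bigcap_{\mu\in\M}A_\mu\neq\emptyset$.
\item[(b)] If $\M$ is closed under mixtures, then SM(1) implies $\bigcap_{\mu\in\M}A_\mu\neq\emptyset$.
\end{enumerate}
\end{corollary}

The limits in Proposition \ref{main}(a) cannot be removed. Let $Z$ and $D$ be binary, let $X$ be uniform on $(0,1)$, and let $P(Z=1|X)=1/2$. Let $\M$ consist of one law, under which compliers, defiers, always takers and never takers have probabilities $1/2$, $X/4$, $1/4$ and $(1-X)/4$. The normalized version of $\kappa^*1\{X<\epsilon\}$ has no imbalance and negative weight at most $\epsilon$, so SM($k$) holds in the limit. Now give the four classes the mean outcomes $(0,X/2)$, $(0,1)$, $(-2,-X)$ and $(0,1)$ under $d=0,1$. All type effects are positive and $E(Y|O)=0$. Changing all signs leaves this regression unchanged. By Lemma \ref{real} in the appendix, the two specifications can be given the same observed law, so no estimand is an exact weighted average in both.

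\section{Sensitivity Analysis for Violations of Shared Monotonicity}

Consider one real outcome and $g=y$. When shared monotonicity fails, we ask how far an estimand must fall outside the range of the type effects. For $B\geq0$, let
\[
\lambda_B(\mu,\mu')=\frac12\inf_{\kappa\ {\rm normalized}}\big[\negw_\mu(\kappa)+\negw_{\mu'}(\kappa)+B\{\imb_\mu(\kappa)+\imb_{\mu'}(\kappa)\}\big],
\]
and let $\Lambda\in[0,\infty]$ be the supremum of $\lambda_B(\mu,\mu')$ over $B\geq0$ and $\mu,\mu'\in\M$.

\begin{proposition}\label{minimax}
Let $\M$ be any compliance model and let $0<r<\infty$. Then
\[
\min_T\ \sup\ {\rm dist}\big(T(P),[\underline\tau,\overline\tau]\big)=r\Lambda,
\]
where the minimum is over all estimands and the supremum is over all populations in the model with $\overline\tau-\underline\tau\leq r$. In a finite design, $\sup_B\lambda_B(\mu,\mu')$ is the minimum of $\{\negw_\mu(\kappa)+\negw_{\mu'}(\kappa)\}/2$ over normalized contrasts that have no imbalance under either law, and is infinite if there are none.
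\end{proposition}

Reducing a minimax problem to a hardest pair is a familiar idea in the estimation of linear functionals \citep{donoho1994,cailow2004}. Here the hardest pair has exactly the same observed law, so no sample size removes the error.

For the normalized version of $\kappa^*$, $\negw_\mu$ is the parameter $\lambda$ of Section 2. Suppose there are no covariates, $p_z=P(D=1|Z=z)$ satisfies $p_1>p_0$, and the model consists of all laws with $E[w^-]\leq\eta$, where $\eta<\min(p_0,1-p_1)$. The Wald contrast shows that $\Lambda\leq\eta/(p_1-p_0)$. Equality follows from (\ref{bal}) on taking $\mu=\mu'$ to have deterministic compliance classes and a share $\eta$ of defiers. In this model, then, the factor $\lambda$ in the bias of the Wald ratio cannot be avoided by any other estimand.

\section{Applications}

\subsection{Preference-based IVs with some atypical providers}

Let $D$ be binary and let $Z\in\{1,\ldots,n\}$ index physicians, hospitals or judges, with no covariates. Suppose $p_z=P(D=1|Z=z)$ satisfies $0<p_1<\cdots<p_n<1$. Let $\M_q$ consist of the laws for which there is a set $\mathcal E$ of at most $q$ providers such that $P(D=1|Z=z,U)$ is nondecreasing in $z\notin\mathcal E$. The set $\mathcal E$ is unknown and its members may behave in any way. Write
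\[
R_{zz'}=\frac{E(Y|Z=z')-E(Y|Z=z)}{p_{z'}-p_z}.
\]

\begin{proposition}\label{judges}
The model $\M_q$ satisfies SM($k$) if and only if $n\geq(k+1)q+2$. If $n\geq2q+2$, then
\begin{equation}
T=\max_{|\mathcal E|=q}\ \ \min_{z<z',\ z,z'\notin\mathcal E}R_{zz'} \label{maxmin}
\end{equation}
identifies a weighted average effect. If $q\geq1$, then every fixed Wald-type ratio is negative in some population of the model in which all effects are positive.
\end{proposition}

The conditions SM($k$) are therefore all different. When $n=2q+2$, the fraction of the ratios $R_{zz'}$ that must be monotone is only $(q+2)/(4q+2)$. For $q\geq1$ this is at most one half, and it tends to one quarter, so a majority rule does not apply to these ratios. The estimand (\ref{maxmin}) is nondecreasing in each $R_{zz'}$. Substituting the endpoints of simultaneous confidence intervals for the $R_{zz'}$ therefore gives a confidence interval for it.

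\subsection{Stochastic monotonicity for some covariate values}

Return to binary $Z$ and $D$ with general covariates and $0<P(Z=1|X)<1$. Let $p_z(X)=P(D=1|Z=z,X)$ and suppose $\delta(X)=p_1(X)-p_0(X)>0$. Let $\M^\gamma$ consist of the laws under which stochastic monotonicity holds for $X$ in some set of probability at least $\gamma$. For a vector $g$ of $k$ features, the conditional Wald ratio is
\[
R(X)=E[\kappa^*g(Y,D,X)\mid X]/\delta(X).
\]
A \emph{centerpoint} of $R(X)$ is a point $t$ such that every closed halfspace containing $t$ contains $R(X)$ with probability at least $1/(k+1)$. Every distribution on $\R^k$ has one \citep{rado1946}.

\begin{proposition}\label{cov}
(a) If $\gamma>k/(k+1)$, every centerpoint of $R(X)$ is a weighted average effect, with weights $f(X)w(X,U)/\delta(X)\geq0$ for some $f$.

(b) Suppose that $p_0(X)$ and $1-p_1(X)$ are bounded away from zero and that the covariate space can be split into $k+1$ sets of equal probability. If $\gamma\leq k/(k+1)$, the conclusions of Proposition \ref{main}(b) hold for $\M^\gamma$.
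\end{proposition}

For $k=1$ a centerpoint is a median, and (a) is the majority argument of \citet{selection2026} applied to covariate strata. The proposition adds the exact threshold for every $k$, valid for all estimands. For example, to report a benefit and a side effect for the same weighted population, stochastic monotonicity is needed on more than two thirds of the covariate distribution.

\section{Discussion}

Shared monotonicity is the weakest assumption on compliance under which an IV identifies a weighted average of treatment effects. It separates two conclusions that stochastic monotonicity delivers together. One average effect needs only a contrast for each pair of laws. In finite designs of full rank, the whole distribution needs a contrast common to all laws.

The weaker assumption has a cost in interpretation. The weights behind an estimand such as (\ref{maxmin}) are unknown and may change with the outcome. One can describe the weighted population by adding features such as $d\,v(x)$, whose weighted average effect for a binary treatment is the weighted mean of $v(X)$. Each added feature raises the order of the condition that we use.

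Our results concern guarantees that hold whatever the outcomes are, subject to the boundedness condition of Section 3.1. A particular observed law may be more informative, as when the bounds of \citet{balke1997} exclude zero. Assumptions that restrict outcomes jointly with compliance \citep{dechaisemartin2017,dahl2023} can also give identification. Proposition \ref{main} shows that when shared monotonicity fails, any general guarantee must rest on an assumption about outcomes.

\section{Appendix}

We use Helly's theorem in the following form: a family of compact convex subsets of $\R^k$ has a common point if every $k+1$ of them, not necessarily distinct, have one \citep[Section 21]{rockafellar1970}. We also need two lemmas. The first is a form of the Hahn--Banach theorem.

\begin{lemma}\label{hb}
Let $\nu$ be a finite measure, $\Gamma$ a linear map from a vector space $F$ to $L^1(\nu)$, and $e$ a linear functional on $F$. Let $V(f)=\int(\alpha f^++\beta f^-)\,d\nu$, where $\alpha,\beta\geq0$ are bounded measurable functions. Suppose $V(\Gamma x)\geq c\geq0$ whenever $e(x)=1$. Then there is a function $u$ with $-\alpha\leq u\leq\beta$ such that $\int u\,\Gamma x\,d\nu+c\,e(x)=0$ for all $x\in F$.
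\end{lemma}

\begin{proof}
Since $V$ is nonnegative and sublinear, $c\,e(x)\leq V(\Gamma x)$ for all $x$. Applied to $\pm x$, this shows that $c\,e$ vanishes on the kernel of $\Gamma$. So $\Gamma x\mapsto c\,e(x)$ is a linear functional on $\Gamma(F)$ dominated by $V$, and it extends to one on $L^1(\nu)$ dominated by $V$. The extension is continuous and hence has the form $f\mapsto-\int uf\,d\nu$. Taking $f$ to be plus or minus an indicator gives $-\alpha\leq u\leq\beta$.
\end{proof}

The second lemma turns equal regressions into equal observed laws while controlling individual effects. It uses the conditional quantile construction of \citet{rosenblatt1952}.

\begin{lemma}\label{real}
Let $\mu$ be a compliance law and let $b=(b^1,\ldots,b^k)$ be bounded, with $\sum_h|\Phi b^h|\leq C$. For every $\sigma>2C$ there are potential outcomes in $\R^k$ with coefficients $b$ whose observed law depends only on $\pi$, $\sigma$ and $M_\mu b$. As $\sigma\to\infty$, the individual effects converge uniformly to the type effects.
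\end{lemma}

\begin{proof}
For $a\in\R^k$ with $\sum|a_h|\leq C$, consider the density $1+\sigma^{-1}\sum_ha_h(2t_h-1)$ on $(0,1)^k$. Given $t_1,\ldots,t_{h-1}$, the coordinate $t_h$ has density $1+v_h(2t_h-1)$, where
\[
v_h=\frac{a_h}{\sigma+\sum_{l<h}a_l(2t_l-1)}\in(-1,1).
\]
We can therefore generate $t$ from independent uniform variables $\xi_1,\ldots,\xi_k$ by solving $t_h-v_ht_h(1-t_h)=\xi_h$ in turn. Put $\psi_h(\xi,a)=\sigma\logit t_h$. The law of $\psi(\xi,a)$ is affine in $a$. Its mean is $a$, because $\int_0^1\logit t\,dt=0$ and $\int_0^1(2t-1)\logit t\,dt=1$.

Let $Y(d)=\psi(\xi,\Phi b(d,S))$. Its coefficients are $b$. Since the law is affine in $a$, the law of $Y$ given $O$ is that of $\psi(\xi,a)$ at $a=M_\mu b(O)$.

Implicit differentiation gives
\[
\frac{\partial\logit t_h}{\partial v_h}=\frac1{1+v_h(2t_h-1)} .
\]
By induction on $h$, $\sigma\nabla_av_h$ equals the $h$th unit vector plus $O(1/\sigma)$, and $\nabla_at_h=O(1/\sigma)$, uniformly in $\xi$ and $a$. So the Jacobian of $\psi$ in $a$ is the identity plus $O(1/\sigma)$. With finitely many levels, it follows that $Y(d)=\psi(\xi,0)+\Phi b(d,S)+O(1/\sigma)$. The first term affects only the coefficient of $\phi_0$, so the individual effects are $b_i(S)+O(1/\sigma)$. With a dose, $Y(d)$ is Lipschitz in $d$, and by the chain rule its derivative is $b_d(S)+O(1/\sigma)$ almost everywhere.
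\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
(a) Fix an observed law $P$ that arises in the model, and let $m$ be the vector of regressions of the features. Take any $k+1$ populations with observed law $P$. Denote their compliance laws, coefficients and sets of weighted averages by $\mu_h$, $b^{(h)}$ and $H_h$, and let $C$ bound the Euclidean norms of the $b^{(h)}$. Choose a normalized $\kappa$ and decompositions for which (\ref{defect}) is at most $\epsilon<1$. Since $m=M_{\mu_l}b^{(l)}$ for every $l$, (\ref{id}) gives, for each $h$,
\begin{equation}
\theta_\kappa=\sum_l\langle W_{\mu_l}\kappa_{hl},b^{(l)}\rangle_{\mu_l},\qquad
E[\kappa\tD]=\sum_l\langle W_{\mu_l}\kappa_{hl},1_J\rangle_{\mu_l}. \label{rows}
\end{equation}
Let $\omega=(W_{\mu_h}\kappa_{hh})^+1_J$. Then $|\theta_\kappa-\langle\omega,b^{(h)}\rangle_{\mu_h}|\leq C\epsilon$ and $|1-\langle\omega,1\rangle_{\mu_h}|\leq\epsilon$. Rescaling $\omega$ to have total weight one shows that $\theta_\kappa$ is within $2C\epsilon$ of $H_h$. This holds for all $h$ with the same $\theta_\kappa$. Letting $\epsilon\to0$, we see that the compact convex sets $\overline H_0,\ldots,\overline H_k$ have a common point. By Helly's theorem, so do the sets $\overline H$ of all populations with observed law $P$. Let $T(P)$ be the common point of smallest norm.

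(b) There are $\mu_0,\ldots,\mu_k\in\M$ and $c>0$ such that (\ref{defect}) is at least $c$ whenever $\kappa$ is normalized. We apply Lemma \ref{hb}. Let $F$ be the space of arrays $(\kappa_{hl})$ of contrasts whose rows have a common sum $\kappa$, and let $e=E[\kappa\tD]$. Let $\nu$ be the disjoint union, over pairs $(h,l)$, of the product of $\rho$ and the law of $S$ under $\mu_l$. Let $\Gamma$ send the array to $(W_{\mu_l}\kappa_{hl})$. Take $\beta=1$, take $\alpha=0$ where $h=l$ and $i\in J$, and take $\alpha=1$ elsewhere. Then $V\circ\Gamma$ is (\ref{defect}). By the lemma and (\ref{id}), there are bounded $u_{hl}$, with $u_{hh}\geq0$ on $J$, such that
\[
\sum_{h,l}E[\kappa_{hl}\,M_{\mu_l}u_{hl}]+c\,E[\kappa\tD]=0\quad\mbox{on }F.
\]
Use an array whose only nonzero entries are a contrast and its negative, both in row $h$. This shows that $M_{\mu_l}u_{hl}$ does not depend on $l$. Next use a diagonal array. This shows that $\sum_hM_{\mu_h}u_{hh}=-c\tD$. Add $c\,1_J/(k+1)$ to every $u_{hl}$ and then multiply by $2(k+1)/c$. We obtain bounded functions, again called $u_{hl}$, and functions $m_h$ of $O$ such that
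\begin{equation}
M_{\mu_l}u_{hl}=m_h\ \mbox{ for all }h,l,\qquad \sum_{h=0}^km_h=0,\qquad u_{hh}\geq2\mbox{ on }J. \label{cert}
\end{equation}

For each $l$, the sum $\sum_hu_{hl}$ is mapped to zero by $M_{\mu_l}$. Subtract it from one $u_{hl}$ with $h\neq l$. Then (\ref{cert}) still holds, and in addition $\sum_hu_{hl}=0$ for each $l$. Let population $l$ have compliance law $\mu_l$ and the outcomes that Lemma \ref{real} provides for $(u_{1l},\ldots,u_{kl})$, using the same $\sigma$ for all $l$. Each population has regression $(m_1,\ldots,m_k)$, so all have the same observed law. In population $h\geq1$, the type effects on $Y_h$ are at least $2$. In population $0$, the sum of the outcomes has coefficients $-u_{00}$, so its type effects are at most $-2$. Taking $\sigma$ large proves the first claim.

For the second claim, linear independence gives points $y_0,\ldots,y_k$ at which the vectors $g(y_j)\in\R^k$ are affinely independent. Let $\bar g$ be their average. For small $a\in\R^k$ there is a unique distribution on these points under which $g$ has mean $\bar g+a$, and it is affine in $a$. In population $l$, draw $Y(d)$ from this distribution with $a_h=\epsilon\,\Phi u_{hl}(d,S)$, for a small common $\epsilon>0$. Again all the populations have the same observed law $P$. The type effects of $g_h$ in population $l$ are given by $\epsilon u_{hl}$. If $T(P)$ belonged to every $\overline H_l$, we would have $T_h(P)\geq2\epsilon$ for $h=1,\ldots,k$ and $\sum_hT_h(P)\leq-2\epsilon$, which is impossible.

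(c) Fix $\mu_0,\ldots,\mu_k$ and define $F$, $\Gamma$ and $e$ as in (b). Now $F$ has finite dimension. Take arrays with $e=1$ along which (\ref{defect}) tends to zero. We have
\[
\|\kappa_{hh}\|_{\mu_h}=E[\kappa_{hh}\tD]+2\negw_{\mu_h}(\kappa_{hh})+\imb_{\mu_h}(\kappa_{hh}),
\]
and $E[\kappa_{hh}\tD]\to1$ by (\ref{rows}). So the images of the arrays are bounded in $\Gamma(F)$, and a subsequence converges to the image of some array. Both (\ref{defect}) and, by (\ref{rows}), $e$ are continuous functions of the image. The limiting array therefore verifies SM($k$). The converse is trivial.

Assume SM($k$) and fix $P$. For a population with observed law $P$, let $K=\{\theta_\kappa:\kappa\in A_\mu\}$. The set $W_\mu(A_\mu)$ consists of the elements of the range of $W_\mu$ that are nonnegative on $J$, vanish on $L$ and have total weight one. It is compact and convex, and by (\ref{id}) so is $K$. Given $k+1$ such populations, take $\kappa$ from SM($k$). By (\ref{rows}), $\kappa_{hh}\in A_{\mu_h}$ and $\theta_\kappa=\theta_{\kappa_{hh}}$ for every $h$. Hence any $k+1$ of the sets $K$ intersect, and by Helly's theorem they all do. Let $T(P)$ be the common point of smallest norm.
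\end{proof}

\begin{proof}[Proof of Proposition \ref{formula}]
By (\ref{sm1}), any two of the intervals $\{\theta_\kappa:\kappa\in A_\mu\}$ intersect, so $\underline T\leq\overline T$. The interval belonging to the true law is compact, as shown above. It therefore contains $[\underline T,\overline T]$.

Let $t<\underline T$; the case $t>\overline T$ is symmetric. Write $m=E(Y|O)$. There is $\mu\in\M$ such that $\theta_\kappa>t$ on the nonempty set $A_\mu$. Let $N_\mu$ be the space of null contrasts. Since $A_\mu+N_\mu=A_\mu$ and $\theta_\kappa$ is bounded below on $A_\mu$, $m$ is orthogonal to $N_\mu$ in $L^2(\pi)$. By (\ref{id}), $N_\mu^\perp$ is the range of $M_\mu$ on bounded functions, so it contains $m-t\tD$.

By the open mapping theorem, the set of $M_\mu b$ with $b$ bounded and ${\rm ess\,inf}_J\,b>0$ is an open convex cone in $N_\mu^\perp$. Suppose it does not contain $m-t\tD$. Then there is a nonzero $\kappa\in N_\mu^\perp$ with
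\[
E[\kappa(m-t\tD)]\leq0\leq\langle W_\mu\kappa,b\rangle_\mu\quad\mbox{for all such }b.
\]
The second inequality makes $\kappa$ monotone. It is not null, so a positive multiple of it lies in $A_\mu$. That multiple has $\theta_\kappa\leq t$, a contradiction. Hence $m=M_\mu(b+t1_J)$ for some $b$ with ${\rm ess\,inf}_J\,b>0$. The outcomes $Y(d)=\Phi(b+t1_J)(d,S)$ have regression $m$ and $\underline\tau>t$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) Necessity follows from Proposition \ref{main}(b). For sufficiency, fix $P$. The regressions of the bounded features form a space of finite dimension, so we can choose $g_1,\ldots,g_k$ whose regressions span it. By Proposition \ref{main}(c), each population with observed law $P$ has a $\kappa\in A_\mu$ such that the values of $\theta_\kappa$ for $g_1,\ldots,g_k$ depend only on $P$. By linearity, so does its value for every bounded feature. Under full rank the sets $A_\mu$ are compact, and SM($k$) for all $k$ is the finite intersection property.

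(b) The mixture of $\mu$ and $\mu'$ has null space $N_\mu\cap N_{\mu'}$, and its set of normalized monotone contrasts is $A_\mu\cap A_{\mu'}$. Choose $\mu^*\in\M$ with null space of smallest dimension. Then $N_{\mu^*}\subset N_\mu$ for all $\mu\in\M$. The sets $A_\mu\cap A_{\mu^*}\cap N_{\mu^*}^\perp$ are compact. Given finitely many of them, mix the corresponding laws with $\mu^*$. By SM(1) the resulting law has a normalized monotone contrast, and its projection onto $N_{\mu^*}^\perp$ lies in each of the given sets. Hence all the sets have a common point.
\end{proof}

\begin{proof}[Proof of Proposition \ref{minimax}]
For the upper bound, assume $\Lambda<\infty$. Take two populations with the same observed law, each with effect range at most $r$, and mark the second by primes. Choose $B$ with $|b|,|b'|\leq rB$ on $L$. For any normalized $\kappa$, (\ref{id}) gives
\begin{align*}
\theta_\kappa-\underline\tau&=\langle W_\mu\kappa,b-\underline\tau1_J\rangle_\mu\geq-r\{\negw_\mu(\kappa)+B\imb_\mu(\kappa)\},\\
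\theta_\kappa-\overline\tau'&=\langle W_{\mu'}\kappa,b'-\overline\tau'1_J\rangle_{\mu'}\leq r\{\negw_{\mu'}(\kappa)+B\imb_{\mu'}(\kappa)\}.
\end{align*}
Hence $\underline\tau-\overline\tau'\leq2r\lambda_B(\mu,\mu')\leq2r\Lambda$. Let $T(P)$ be the midpoint of $\sup\underline\tau$ and $\inf\overline\tau$, both taken over such populations with observed law $P$. It is within $r\Lambda$ of each of their intervals $[\underline\tau,\overline\tau]$.

For the lower bound, fix $\mu,\mu'$ and $B$, and write $\lambda_B=\lambda_B(\mu,\mu')$, which is finite. Apply Lemma \ref{hb} with $F=L^1(\pi)$, $\Gamma\kappa=(W_\mu\kappa,W_{\mu'}\kappa)$, $e(\kappa)=E[\kappa\tD]$ and $c=2\lambda_B$. Take $(\alpha,\beta)=(0,1)$ on $J$ and $(B,B)$ on $L$. We get bounded $u,u'$, with values in $[0,1]$ on $J$, such that $M_\mu u+M_{\mu'}u'+2\lambda_B\tD=0$. Put
\[
b=r(u+\lambda_B1_J),\qquad b'=-r(u'+\lambda_B1_J).
\]
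Then $M_\mu b=M_{\mu'}b'$, so Lemma \ref{real} gives two populations with these coefficients and the same observed law. The type effects lie in $[r\lambda_B,r\lambda_B+r]$ in the first and in $[-r\lambda_B-r,-r\lambda_B]$ in the second. Any value of $T$ is at distance at least $r\lambda_B$ from one of these intervals. Taking the supremum over $\mu,\mu'$ and $B$ gives the bound.

In a finite design, $\sup_B\lambda_B$ is clearly at most the stated minimum. Suppose it is finite, and take normalized contrasts that come within $1/B$ of the infimum defining $\lambda_B$, with $B\to\infty$. Their negative weights are bounded and their imbalances tend to zero. As in the proof of Proposition \ref{main}(c), their images under $\Gamma$ have a convergent subsequence. The limit is the image of a normalized contrast with no imbalance and with average negative weight at most $\sup_B\lambda_B$.
\end{proof}

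\begin{proof}[Proof of Proposition \ref{judges}]
For $z<z'$, the ratio $R_{zz'}$ corresponds to the normalized contrast
\[
\frac1{p_{z'}-p_z}\left[\frac{1\{Z=z'\}}{P(Z=z')}-\frac{1\{Z=z\}}{P(Z=z)}\right],
\]
which is monotone whenever $z,z'\notin\mathcal E$. If $n\geq(k+1)q+2$, any $k+1$ exceptional sets leave two providers outside their union, so SM($k$) holds.

Let $n\geq2q+2$, and enlarge the true exceptional set $\mathcal E^*$ to have $q$ elements. Taking $\mathcal E=\mathcal E^*$ shows that (\ref{maxmin}) is at least the smallest ratio that avoids $\mathcal E^*$. Every $\mathcal E$ leaves a pair outside $\mathcal E\cup\mathcal E^*$, so (\ref{maxmin}) is at most the largest ratio that avoids $\mathcal E^*$. It is thus a convex combination of two ratios with monotone contrasts.

For the remaining claims, call $(P(D=1|Z=z,U))_{z=1}^n$ the profile of a type. Given $\mathcal E$ with $|\mathcal E|\leq q$, define $\mu_{\mathcal E}$ by giving probability $\epsilon$ to each of the following profiles: the $n+1$ nondecreasing vectors of zeros and ones, and the indicators of $\{z\}$ and of its complement for each $z\in\mathcal E$. Put the remaining probability on the profile that makes the mean equal to $(p_z)$. For small $\epsilon$ this profile is increasing and lies in $(0,1)^n$, so $\mu_{\mathcal E}\in\M_q$.

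The profiles affinely span $\R^n$. By (\ref{bal}), a contrast with no imbalance is therefore a mean zero function $\kappa(z)$, and its weight on the effect is $\sum_zP(Z=z)\kappa(z)P(D=1|Z=z,U)$. This vanishes for all types only if $\kappa=0$, so $\mu_{\mathcal E}$ has full rank. The two profiles attached to $z\in\mathcal E$ receive weights $\pm P(Z=z)\kappa(z)$, so a monotone contrast vanishes on $\mathcal E$.

If $n\leq(k+1)q+1$, choose $k+1$ sets $\mathcal E$ that cover all but at most one provider. A contrast that is monotone for all the corresponding laws has mean zero and at most one nonzero value. It is zero, and SM($k$) fails. Likewise, if $q\geq1$, each normalized $\kappa$ fails to be monotone for some $\mu=\mu_{\mathcal E}$. There is then a bounded $b$, nonnegative on $J$, with $\langle W_\mu\kappa,b\rangle_\mu<0$. For large $C$, the outcomes $Y(d)=\Phi(1_J+Cb)(d,S)$ have all effects at least $1$ and $\theta_\kappa<0$.
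\end{proof}

\begin{proof}[Proof of Proposition \ref{cov}]
(a) Let $t$ be a centerpoint. Choose a set $G$ of covariate values on which stochastic monotonicity holds, $R$ and $1/\delta$ are bounded, and $c=P(X\in G)-k/(k+1)>0$. The set
\[
K=\{E[f(X)R(X)]:\ 0\leq f\leq1_G/c,\ E f(X)=1\}
\]
is convex, and it is compact because the set of such $f$ is weak-$*$ compact. For each closed halfspace containing $t$, the event that $X\in G$ and $R(X)$ lies in the halfspace has probability at least $c$. Taking $f$ proportional to the indicator of this event shows that $K$ meets the halfspace. So $t$ cannot be strictly separated from $K$, and $t\in K$. For the corresponding $f$, the contrast $f(X)\kappa^*/\delta(X)$ lies in $A_\mu$, has the stated weights and has $\theta_\kappa=t$.

(b) Let $G_0,\ldots,G_k$ be the sets of equal probability, and choose $\epsilon>0$ with $2\epsilon\leq\min\{p_0(X),1-p_1(X)\}$. Under $\mu_h$, let $U$ be a deterministic compliance class, with a share $\epsilon$ of defiers for $X\in G_h$ and none elsewhere. The other shares are determined by $p_0(X)$ and $p_1(X)$, and on $G_h$ all four are at least $\epsilon$. Then $\mu_h\in\M^\gamma$.

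Define coefficients $b^{(h)}$ that vanish for $X\notin G_h$ and give the following means on $G_h$. The mean of $Y(1)$ is the reciprocal of the class share for compliers and for defiers, minus the reciprocal of the class share for always takers, and $1$ for never takers. The mean of $Y(0)$ is zero, except that for always takers it is one less than the mean of $Y(1)$. These coefficients are bounded, and their type effects are at least $1$ on $G_h$. Also $M_{\mu_h}b^{(h)}=0$: among the treated, the always takers cancel the compliers when $Z=1$ and the defiers when $Z=0$, and the untreated have mean zero.

Let $f_h(X)=1-(k+1)1\{X\in G_h\}$, so that $\sum_hf_h=0$. Put $u_{hl}=2f_h1_J$ for $l\neq h$ and $u_{hh}=2\{f_h1_J+(k+1)b^{(h)}\}$. Then (\ref{cert}) holds with $m_h=2f_h(X)D$. The proof of Proposition \ref{main}(b) from (\ref{cert}) onward now applies.
\end{proof}

\begin{thebibliography}{99}

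\bibitem[Angrist et~al.(2000)]{agi2000} Angrist, J. D., Graddy, K. and Imbens, G. W. (2000). The interpretation of instrumental variables estimators in simultaneous equations models with an application to the demand for fish. {\it Review of Economic Studies} 67, 499--527.

\bibitem[Angrist and Imbens(1995)]{ai1995} Angrist, J. D. and Imbens, G. W. (1995). Two-stage least squares estimation of average causal effects in models with variable treatment intensity. {\it Journal of the American Statistical Association} 90, 431--442.

\bibitem[Angrist et~al.(1996)]{air1996} Angrist, J. D., Imbens, G. W. and Rubin, D. B. (1996). Identification of causal effects using instrumental variables. {\it Journal of the American Statistical Association} 91, 444--455.

\bibitem[arXiv:2612.14104(2026)]{selection2026} arXiv:2612.14104 (2026). On instrument selection under heterogeneity. Preprint.

\bibitem[Balke and Pearl(1997)]{balke1997} Balke, A. and Pearl, J. (1997). Bounds on treatment effects from studies with imperfect compliance. {\it Journal of the American Statistical Association} 92, 1171--1176.

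\bibitem[Bhuller and Sigstad(2024)]{bhuller2024} Bhuller, M. and Sigstad, H. (2024). 2SLS with multiple treatments. {\it Journal of Econometrics} 242.

\bibitem[Blandhol et~al.(2022)]{blandhol2022} Blandhol, C., Bonney, J., Mogstad, M. and Torgovitsky, A. (2022). When is TSLS actually LATE? NBER Working Paper 29709.

\bibitem[Bowden et~al.(2016)]{bowden2016} Bowden, J., Davey Smith, G., Haycock, P. C. and Burgess, S. (2016). Consistent estimation in Mendelian randomization with some invalid instruments using a weighted median estimator. {\it Genetic Epidemiology} 40, 304--314.

\bibitem[Cai and Low(2004)]{cailow2004} Cai, T. T. and Low, M. G. (2004). Minimax estimation of linear functionals over nonconvex parameter spaces. {\it Annals of Statistics} 32, 552--576.

\bibitem[Dahl et~al.(2023)]{dahl2023} Dahl, C. M., Huber, M. and Mellace, G. (2023). It is never too LATE: a new look at local average treatment effects with or without defiers. {\it Econometrics Journal} 26, 378--404.

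\bibitem[de Chaisemartin(2017)]{dechaisemartin2017} de Chaisemartin, C. (2017). Tolerating defiance? Local average treatment effects without monotonicity. {\it Quantitative Economics} 8, 367--396.

\bibitem[de Paula and Tamer(2026)]{depaula2026} de Paula, A. and Tamer, E. (2026). Stochastic potential choices and outcomes. arXiv:2607.21413.

\bibitem[DiNardo and Lee(2011)]{dinardo2011} DiNardo, J. and Lee, D. S. (2011). Program evaluation and research designs. {\it Handbook of Labor Economics} 4A, 463--536.

\bibitem[Donoho(1994)]{donoho1994} Donoho, D. L. (1994). Statistical estimation and optimal recovery. {\it Annals of Statistics} 22, 238--270.

\bibitem[Frandsen et~al.(2023)]{fll2023} Frandsen, B., Lefgren, L. and Leslie, E. (2023). Judging judge fixed effects. {\it American Economic Review} 113, 253--277.

\bibitem[Goff(2024)]{goff2024} Goff, L. (2024). When does IV identification not restrict outcomes? arXiv:2406.02835.

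\bibitem[Han(2008)]{han2008} Han, C. (2008). Detecting invalid instruments using $L_1$-GMM. {\it Economics Letters} 101, 285--287.

\bibitem[Imbens and Angrist(1994)]{ia1994} Imbens, G. W. and Angrist, J. D. (1994). Identification and estimation of local average treatment effects. {\it Econometrica} 62, 467--475.

\bibitem[Machado et~al.(2019)]{msv2019} Machado, C., Shaikh, A. M. and Vytlacil, E. J. (2019). Instrumental variables and the sign of the average treatment effect. {\it Journal of Econometrics} 212, 522--555.

\bibitem[Mogstad et~al.(2021)]{mtw2021} Mogstad, M., Torgovitsky, A. and Walters, C. R. (2021). The causal interpretation of two-stage least squares with multiple instrumental variables. {\it American Economic Review} 111, 3663--3698.

\bibitem[Navjeevan et~al.(2023)]{nps2023} Navjeevan, M., Pinto, R. and Santos, A. (2023). Identification and estimation in a class of potential outcomes models. arXiv:2310.05311.

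\bibitem[Rado(1946)]{rado1946} Rado, R. (1946). A theorem on general measure. {\it Journal of the London Mathematical Society} 21, 291--300.

\bibitem[Rockafellar(1970)]{rockafellar1970} Rockafellar, R. T. (1970). {\it Convex Analysis}. Princeton University Press.

\bibitem[Rosenblatt(1952)]{rosenblatt1952} Rosenblatt, M. (1952). Remarks on a multivariate transformation. {\it Annals of Mathematical Statistics} 23, 470--472.

\bibitem[S{\l}oczy\'nski(2020)]{sloczynski2020} S{\l}oczy\'nski, T. (2020). When should we (not) interpret linear IV estimands as LATE? arXiv:2011.06695.

\bibitem[Small et~al.(2014)]{small2014} Small, D. S., Tan, Z., Lorch, S. A. and Brookhart, M. A. (2014). Instrumental variable estimation when compliance is not deterministic: the stochastic monotonicity assumption. arXiv:1407.7308.

\bibitem[Small et~al.(2017)]{small2017} Small, D. S., Tan, Z., Ramsahai, R. R., Lorch, S. A. and Brookhart, M. A. (2017). Instrumental variable estimation with a stochastic monotonicity assumption. {\it Statistical Science} 32, 561--579.

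\bibitem[Yu(2026)]{yu2026} Yu, F. (2026). Identification and inference with machine-learned instruments. arXiv:2607.17478.

\bibitem[Zhu(2021)]{zhu2021} Zhu, Y. (2021). Phase transition of the monotonicity assumption in learning local average treatment effects. arXiv:2103.13369.

\end{thebibliography}

\end{document}
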